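\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TTT}{\mathbb{T}^3}
\newcommand{\RRR}{\mathbb{R}^3}
\newcommand{\ZZZ}{\mathbb{Z}^3}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tV}{\tilde{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Transitivity of diffeomorphisms isotopic to Anosov]{A short proof of transitivity for conservative diffeomorphisms isotopic to Anosov on $\TTT$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Andersson and Gan that a conservative diffeomorphism of $\TTT$, joined to a linear Anosov automorphism through weakly partially hyperbolic diffeomorphisms, is transitive. The proof lowers the regularity from $C^{1+}$ to $C^1$, and it applies to every such diffeomorphism without wandering points.
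\end{abstract}

\maketitle

\section{Introduction}

Conservative diffeomorphisms of $\TTT$ in the isotopy class of a linear Anosov automorphism are well understood when they have a splitting of type $E^s\oplus E^c\oplus E^u$. Those of class $C^2$ are ergodic, by the work of Hammerlindl and Ures \cite{HU} and of Gan and Shi \cite{GS}. For the same type of splitting, Hammerlindl and Shi \cite[Corollary 1.3]{HS} showed that a $C^{1+\alpha}$ diffeomorphism in this class is transitive as soon as it has no wandering points.

Less is known for the weaker type $E^s\oplus E^{cu}$. Andersson and Gan \cite{AG} proved transitivity for volume preserving $C^r$ diffeomorphisms, $r>1$, that can be joined to the linear model by a path of diffeomorphisms of this type. Their argument has three substantial inputs. The first is Potrie's theorem \cite{P1}, built on the theory of codimension one foliations, which provides a center-unstable foliation, global product structure and quasi-isometry of the strong stable leaves. The second is the semiconjugacy with the linear model. The third is absolute continuity of the strong stable foliation.

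Here we give a proof that uses none of the three. Apart from the existence of the strong stable foliation and the continuity of dominated splittings, it needs only Poincar\'e recurrence and Brouwer's fixed point theorem. Two observations make this possible.

First, the isotopy carries the stable coordinate of the linear model to a function on $\RRR$ that is strictly monotone along the strong stable leaves of the diffeomorphism. Taking this function as time turns the foliation into a flow at bounded distance from a linear flow. This replaces both Potrie's theorem and the global coordinates constructed in \cite{AG}.

Second, in the universal cover, an open set far out in the stable direction never returns to itself. Its projection to the torus does return, and so it must do so along a non-trivial homotopy class. This replaces absolute continuity, and shows that the theorem is true for $C^1$ diffeomorphisms, as Andersson and Gan expected.

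The overall plan is that of \cite{AG}, which in turn follows \cite{A}: find two disjoint invariant open sets saturated by stable leaves, find a non-trivial loop in each, and force an intersection. The saturation step is a version of Brin's classical argument \cite{B}. In Lemma \ref{height} we apply to closed one-forms the device that Potrie \cite[Proposition 4.5]{P1} applied to transverse foliations (see also \cite{FPS}). The series in Lemma \ref{flow} is the one behind Franks' semiconjugacy \cite{F}. Non-trivial loops were also obtained from connected components of lifted open sets, by volume arguments, in \cite{A} and \cite[Lemma 3.2]{P2}.

\section{The result}

We call a $C^1$ diffeomorphism $f$ of $\TTT$ \emph{weakly partially hyperbolic with one dimensional strong stable bundle} if there are a continuous $Df$-invariant splitting $T\TTT=E^s\oplus E^{cu}$, with $\dim E^s=1$, and an integer $n_0\geq 1$ such that
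\begin{equation}\label{ph}
\|Df^{n_0}|_{E^s_x}\|<\frac12
\quad\text{and}\quad
\|Df^{n_0}|_{E^s_x}\|\,\|(Df^{n_0}|_{E^{cu}_x})^{-1}\|<\frac12
\end{equation}
at every point $x$. As in \cite{P1}, on which \cite{AG} rests, paths of diffeomorphisms are continuous in the $C^1$ topology.

\begin{theorem}\label{main}
Let $A$ be a linear Anosov automorphism of $\TTT$ whose stable direction is one dimensional. Let $(f_\tau)_{\tau\in[0,1]}$ be a path of weakly partially hyperbolic $C^1$ diffeomorphisms with one dimensional strong stable bundle, from $f_0=A$ to $f_1=f$. If $f$ preserves volume, or more generally has no wandering points, then $f$ is transitive.
\end{theorem}

Passing to inverses gives the same conclusion for splittings of type $E^{cs}\oplus E^u$, when $A$ has a one dimensional unstable direction.

The last hypothesis on $f$ is used only through the following property:
\begin{equation}\label{rec}
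\text{for every $k\geq1$, the recurrent points of $f^k$ are dense in $\TTT$.}
\end{equation}
If $f$ preserves volume, this is Poincar\'e's recurrence theorem. If $f$ only has no wandering points, its recurrent points are dense by Baire's theorem, and a point that is recurrent for $f$ is recurrent for every $f^k$ \cite{G}.

By transitivity we mean that for any non-empty open sets $U$ and $V$ there is $n\in\Z$ with $f^n(U)\cap V\neq\emptyset$. In view of \eqref{rec}, one can then take $n$ positive.

\section{Some preliminaries}

From now on $A$, $f_\tau$ and $f$ are as in Theorem \ref{main}. We quote two classical facts about weakly partially hyperbolic $C^1$ diffeomorphisms.

\begin{theorem}[\cite{BP, HPS}, {\cite[Appendix B]{BDV}}]\label{classical}
\leavevmode
\begin{enumerate}
\item The bundle $E^s$ is uniquely integrable. That is, it is tangent to an invariant foliation with $C^1$ leaves, and every $C^1$ curve tangent to $E^s$ lies in a leaf.
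\item The bundles $E^s$ and $E^{cu}$ depend continuously on the point and on the diffeomorphism, the latter in the $C^1$ topology.
\end{enumerate}
\end{theorem}

Let $\pi:\RRR\to\TTT$ be the covering map, and lift the bundles and the foliation to $\RRR$. A \emph{leaf} will always be a strong stable leaf of $f$, in $\TTT$ or in $\RRR$. If $x$ and $y$ are on the same leaf, then by \eqref{ph} the distance between their forward iterates tends to zero.

Every lift $\tf_\tau$ of $f_\tau$ satisfies $\tf_\tau(x+a)=\tf_\tau(x)+Aa$ for $a\in\ZZZ$. In particular, $g-A^k$ is bounded whenever $g$ is a lift of $f^k$. We fix a lift $\tf$ of $f$.

Let $v$ be a stable eigenvector of $A$, with eigenvalue $\lambda$, so that $0<|\lambda|<1$. Decompose each $x\in\RRR$ as
\begin{equation}
x=\ell(x)v+Px,
\end{equation}
where $\ell(x)\in\R$ and $Px$ belongs to the unstable plane of $A$. Then $\ell\circ A=\lambda\ell$ and $PA=AP$.

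The next lemma is the only place where we need the path to consist of weakly partially hyperbolic diffeomorphisms.

\begin{lemma}\label{height}
There is a $C^1$ function $\varphi:\RRR\to\R$ such that $\varphi-\ell$ is $\ZZZ$-periodic and $d\varphi$ vanishes nowhere on $E^s$.
\end{lemma}

\begin{proof}
Let $E^s_\tau\oplus E^{cu}_\tau$ be the splitting of $f_\tau$, and call $\tau$ \emph{good} if such a function exists for $E^s_\tau$. Then $0$ is good, with $\varphi=\ell$. By Theorem \ref{classical} and compactness, there is $\delta>0$ such that $E^{cu}_\tau$ is everywhere transverse to $E^s_{\sigma}$ whenever $|\tau-\sigma|<\delta$. It is enough to show that, for such parameters, $\sigma$ is good if $\tau$ is.

Let $\varphi$ be a function that works for $\tau$, and put
\begin{equation}
\varphi_n=\lambda^n\,\varphi\circ\tf_\tau^{-n}.
\end{equation}
For $a\in\ZZZ$ we have $\varphi_n(x+a)-\varphi_n(x)=\lambda^n\ell(A^{-n}a)=\ell(a)$, so $\varphi_n-\ell$ is periodic. The plane field $\ker d\varphi$ is continuous, periodic and transverse to $E^s_\tau$. By the second inequality in \eqref{ph}, its iterates $D\tf_\tau^n(\ker d\varphi)=\ker d\varphi_n$ converge uniformly to $E^{cu}_\tau$. For large $n$ they are therefore transverse to $E^s_\sigma$, and $\varphi_n$ works for $\sigma$.
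\end{proof}

\begin{lemma}\label{flow}
The leaves in $\RRR$ are the orbits of a continuous flow $\Phi_t$ such that
\begin{equation}\label{linear}
\sup_{x\in\RRR,\ t\in\R}\|\Phi_t(x)-x-tv\|<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the vector field in $E^s$ with $d\varphi(X)=1$. It is continuous and periodic, so its integral curves exist for all time. Each of them lies in a leaf, and $\varphi$ grows along it at unit speed. Since $\varphi$ is strictly monotone on each leaf, an integral curve is determined by its initial point and fills its leaf. Uniqueness of solutions implies continuous dependence on the initial point, so $X$ generates a continuous flow $\Phi_t$ whose orbits are the leaves.

Let $y=\Phi_t(x)$. Since $\varphi(y)-\varphi(x)=t$, we have
\begin{equation}
|\ell(y-x)-t|\leq 2\sup|\varphi-\ell|.
\end{equation}
It remains to bound $P(y-x)$. The vectors $z_n=\tf^n(y)-\tf^n(x)$ tend to zero, and $\|Az_n-z_{n+1}\|\leq C$, where $C=2\sup\|\tf-A\|$. Telescoping gives
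\begin{equation}
\|Pz_0\|=\Big\|\sum_{n\geq0}A^{-n-1}P(Az_n-z_{n+1})\Big\|\leq C\sum_{n\geq1}\|A^{-n}P\|.
\end{equation}
The right hand side is finite and does not depend on $x$ or $t$.
\end{proof}

\section{Invariant open sets}

A set is \emph{saturated} if it is a union of leaves. For $U\subset\TTT$ we write $\tU=\pi^{-1}(U)$.

\begin{lemma}\label{pair}
If $f$ is not transitive, then $\TTT$ contains two disjoint non-empty open sets that are $f$-invariant and saturated.
\end{lemma}

\begin{proof}
Taking the orbits of two open sets for which transitivity fails, we get disjoint non-empty invariant open sets $U_0$ and $V_0$. Let $U$ and $V$ be the unions of the leaves that meet $U_0$ and $V_0$, respectively. These sets are open, invariant and saturated.

Suppose that $U$ meets $V$. Then the open set $U\cap V_0$ is non-empty, so it contains a point $x$ with $f^{n_j}(x)\to x$ for some $n_j\to\infty$. The leaf of $x$ contains a point $y\in U_0$, and $f^{n_j}(y)\to x$ as well. Thus $f^{n_j}(y)\in U_0\cap V_0$ for large $j$, a contradiction.
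\end{proof}

\begin{lemma}\label{loop}
Let $U\subset\TTT$ be non-empty, open, $f$-invariant and saturated. Then there are a non-zero vector $a\in\ZZZ$ and a continuous curve $\alpha:\R\to\tU$ such that $\alpha(r)-ra$ is bounded.
\end{lemma}

\begin{proof}
Let $W$ be a connected component of $\tU$. It is open, path connected and saturated. The components of $\tU$ are permuted by the integer translations and by the lifts of the powers of $f$. By \eqref{rec}, $f^k(\pi(W))$ meets $\pi(W)$ for some $k\geq1$. Hence some lift $g$ of $f^k$ sends a point of $W$ into $W$, and so $g(W)=W$.

Since $g-A^k$ is bounded, there is $C$ such that $|\ell(g(x))|\leq|\lambda|^k|\ell(x)|+C$ for all $x$. So if $R$ is large enough, $g$ maps the slab $\{|\ell|\leq R+1\}$ into the slab $\{|\ell|\leq R\}$. Consequently the open set
\begin{equation}
B=\{x\in W: R<\ell(x)<R+1\}
\end{equation}
satisfies $g^n(B)\cap B=\emptyset$ for every $n\geq1$. It is non-empty because, by \eqref{linear}, $\ell$ maps every leaf onto $\R$.

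By \eqref{rec}, $\pi(B)$ contains a recurrent point of $f^k$. Hence $g^n(B)$ meets $B+a$ for some $n\geq1$ and $a\in\ZZZ$, and necessarily $a\neq0$. As $g^n(B)\subset W$ and $B+a\subset W+a$, the components $W$ and $W+a$ coincide. Take a path $\alpha:[0,1]\to W$ from some point $x$ to $x+a$, and extend it to $\R$ by $\alpha(r+1)=\alpha(r)+a$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume that $f$ is not transitive, and let $U$ and $V$ be the disjoint sets given by Lemma \ref{pair}. Lemma \ref{loop} provides non-zero vectors $a,b\in\ZZZ$ and curves $\alpha:\R\to\tU$ and $\beta:\R\to\tV$ such that $\alpha(r)-ra$ and $\beta(s)-sb$ are bounded. Since $\tV$ is invariant and $\tf-A$ is bounded, we are free to replace the pair $(\beta,b)$ with $(\tf\circ\beta,Ab)$.

The characteristic polynomial of $A$ is a cubic whose only possible rational roots are $\pm1$. These are excluded by hyperbolicity, so the polynomial is irreducible over $\Q$. It follows that $c,Ac,A^2c$ is a basis of $\RRR$ for every non-zero $c\in\ZZZ$. In particular, $a$ is not parallel to $v$, and one of the vectors $b,Ab,A^2b$ lies outside the plane spanned by $a$ and $v$. After at most two replacements we may therefore assume that $a,b,v$ is a basis of $\RRR$.

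Define $\Theta,L:\RRR\to\RRR$ by
\begin{equation}
\Theta(r,s,t)=\Phi_t(\alpha(r))-\beta(s),
\qquad
L(r,s,t)=ra-sb+tv.
\end{equation}
Then $L$ is a linear isomorphism, and $\Theta-L$ is bounded by \eqref{linear}. So the continuous map $z\mapsto z-L^{-1}\Theta(z)$ sends $\RRR$ into a closed ball. By Brouwer's theorem it has a fixed point $(r,s,t)$, and this point is a zero of $\Theta$:
\begin{equation}
\Phi_t(\alpha(r))=\beta(s).
\end{equation}
The left hand side belongs to $\tU$, because $U$ is saturated, and the right hand side belongs to $\tV$. This contradicts $U\cap V=\emptyset$ and proves the theorem. \qed

\end{document}
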